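# Dressing method based on divided differences: the Cauchy problem for matrix quasilinear PDEs in multidimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the $Q\times Q$ matrix quasilinear equations of Zenchuk and Santini, in any dimension, for all smooth data with real spectrum and bounded derivatives. The data need not be analytic or diagonalizable, and their eigenvalues may collide in any way. The solution is unique and smooth, and is given by an explicit formula in divided differences. We determine its exact lifespan and the optimal loss of derivatives, which is at most $Q-1$. Monotone Hermitian data give global solutions. The same scheme produces smooth local solutions of the associated second order system from prescribed non-analytic data.

## 1. Introduction

Zenchuk and Santini [1] used a dressing method based on a homogeneous integral equation to integrate the $Q\times Q$ matrix equation
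$$
w_t+\sum_{j=1}^N w_{x_j}\rho^{(j)}(w)=[w,T\rho^{(0)}(w)],\qquad w(x,0)=F(x),\quad x\in\mathbb R^N. \tag{1}
$$
They reduced it to a non-differential system for $w$, assuming that $F$ is given by power series and that $w$ is diagonalizable. In [2] they solved it by transporting eigenvalues and eigenvectors along characteristics, which requires a regular diagonalization of $F$. Later papers related (1) to self-dual and soliton equations [3, 4, 5]. Integration methods for non-diagonalizable systems in $1+1$ dimensions were developed in [6, 7, 8], for matrices with one Jordan block per eigenvalue. The symbol of (1) is never of that type if $Q>1$.

General hyperbolic theory does not settle the Cauchy problem either. If the spectrum of $F$ is real, (1) is only weakly hyperbolic. Such systems are solvable in Gevrey classes [9, 10], while results in $C^\infty$ need further structural conditions (see, e.g., [11]). A nonlinear system may also lose hyperbolicity instantly at a multiple eigenvalue [12].

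We show that (1) has none of these defects. Our results are the following.

1. For every sufficiently smooth $F$ with real spectrum, (1) has a unique classical solution. It is explicit, and so is its lifespan (Proposition 1).
2. Data of class $C^r$ give solutions of class $C^{r+1-\kappa}$, where $\kappa\in[1,Q]$ is the growth exponent of the resolvent of $F$. This is optimal for every $\kappa$ (Proposition 2).
3. For Hermitian data the lifespan has a sharp lower bound independent of $Q$, which is infinite for monotone data (Proposition 3).
4. The constrained second order system of [1], in its parabolic regime, is locally solvable for arbitrary smooth data with real spectrum (Proposition 4).

To our knowledge, these statements are new. The main external tool is Bronshtein's theorem on the roots of hyperbolic polynomials [13, 14].

Throughout, $T$ is any constant complex matrix, the $\rho^{(j)}$ are entire scalar functions, and $\rho=(\rho^{(1)},\dots,\rho^{(N)})$ is real on $\mathbb R$. We write $C^r$ for the Hölder classes, and $C^r_b$ when the norm is globally finite. We call $F$ **admissible** if $F\in C^r_b(\mathbb R^N)$ for some $r>Q$ and all eigenvalues of $F(x)$ are real for every $x$.

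Sec. 2 describes the algebraic scheme, and Sec. 3 derives eq. (1) from it. The Cauchy problem is solved in Sec. 4. The second order system is treated in Sec. 5, and Sec. 6 contains conclusions.

## 2. Basic features of the dressing scheme

### 2.1 Brief review of the known solution

For a matrix function $g(\lambda)$, let $\langle g\rangle$ be the result of substituting $w$ for $\lambda$ from the right:
$$
\langle g\rangle_{\alpha\beta}=\sum_\gamma\big(g_{\alpha\gamma}(w)\big)_{\gamma\beta}.
$$
Thus $\langle\sum g_n\lambda^n\rangle=\sum g_nw^n$. Put
$$
M(\lambda;x,t)=\big(\lambda-F(x-t\rho(\lambda))\big)\,e^{tT\rho^{(0)}(\lambda)}. \tag{2}
$$
After elimination of its auxiliary matrix, the system in Proposition 1 of [1] reads $\langle M\rangle=0$. If $F$ is not analytic, this equation has an intrinsic meaning only when the unknown $w$ has real spectrum. We therefore find the spectrum first, and then recover $w$ by linear algebra.

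### 2.2 Dressing modulo a polynomial

Fix *nodes* $\lambda_1,\dots,\lambda_Q$, possibly repeated, and let $P(\lambda)=\prod_k(\lambda-\lambda_k)$. We use either real nodes and $C^Q$ functions, or complex nodes and entire functions. Divided differences are given by the Hermite–Genocchi integral over the standard simplex:
$$
g[\mu_0,\dots,\mu_n]=\int_{\sigma_i\ge0,\ \sum\sigma_i=1}g^{(n)}\Big(\sum_i\sigma_i\mu_i\Big)\,d\sigma_1\cdots d\sigma_n. \tag{3}
$$
Set
$$
\ell(g)=g[\lambda_1,\dots,\lambda_Q],\qquad \hat g(\lambda)=g[\lambda_1,\dots,\lambda_Q,\lambda].
$$

Hermite interpolation at the nodes is a ring homomorphism from $C^{Q-1}$ functions onto $\mathcal R=\mathbb C[\lambda]/(P)$, and $\ell(g)$ is the coefficient of $\lambda^{Q-1}$ in the interpolant. We write $g\equiv0$ if the interpolant vanishes. For $g\in C^Q$ this is equivalent to each of the following: $g=O(|P|)$ near the nodes; $g=P\hat g$; $\ell(\lambda^ng)=0$ for all $n\ge0$. If a matrix $w$ has characteristic polynomial $P$, then $f(w)$ is defined, as usual, through the interpolant of $f$.

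**Lemma 1.** *Let $M(\lambda)$ be a matrix function with $\det M=Pq$, where $q$ is continuous and nonzero at the nodes. Put*
$$
Y=\operatorname{adj}M,\qquad A_n=\ell(\lambda^nY),\qquad \Gamma=\sum_{n=0}^{Q-1}A_nA_n^*. \tag{4}
$$
*Then $\mathcal K=\{u\in\mathcal R^Q: Mu\equiv0\}$ has dimension $Q$, and the following are equivalent:*

*(a) $\det\Gamma\ne0$;*

*(b) $\ell:\mathcal K\to\mathbb C^Q$ is bijective;*

*(c) there is a matrix $w$ with $(\lambda-w)Y\equiv0$, that is, $wA_n=A_{n+1}$ for all $n\ge 0$.*

*In this case $w$ is unique,*
$$
w=\Big(\sum_{n=0}^{Q-1}A_{n+1}A_n^*\Big)\Gamma^{-1}, \tag{5}
$$
*its characteristic polynomial is $P$, and for every matrix function $g\in C^{Q-1}$*
$$
\ell(g\lambda^nY)=\langle g\rangle A_n. \tag{6}
$$
*In particular $\langle M\rangle=0$.*

**Proof.** The ring $\mathcal R$ splits over the distinct nodes. Let $\mu$ be a node of multiplicity $m$, and replace $M$ by its Taylor polynomial of order $Q$ at $\mu$. The determinant still vanishes to order exactly $m$. The local Smith form is therefore $\operatorname{diag}((\lambda-\mu)^{m_i})$ with $\sum m_i=m$, and its adjugate is $\operatorname{diag}((\lambda-\mu)^{m-m_i})$. Modulo $(\lambda-\mu)^m$, the kernel of the first matrix equals the image of the second and has dimension $m$.

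Hence $\mathcal K=Y\mathcal R^Q$ has dimension $Q$, and multiplication by $\lambda$ on $\mathcal K$ has characteristic polynomial $P$.

The columns of $A_0,\dots,A_{Q-1}$ span $\ell(\mathcal K)$, so (a) and (b) are equivalent. If (b) holds, define $w$ by $w\ell(u)=\ell(\lambda u)$ for $u\in\mathcal K$. This gives (c), and $\det(\lambda-w)=P$. If (c) holds, then $\ell(\lambda^nu)=w^n\ell(u)$ on $\mathcal K$. So $\ell(u)=0$ forces $u\equiv0$, which gives (b).

Eq. (5) follows from $wA_n=A_{n+1}$. Eq. (6) holds for polynomial $g$ by (c), and for general $g$ by interpolation. Since $MY\equiv0$, it gives $\langle M\rangle=0$. $\square$

Let us compare this scheme with the one in [1].

1. The homogeneous integral equation is replaced by $MU\equiv0$. The dimension of its kernel is computed, not postulated.
2. The normalization by an external dressing function becomes $\ell(U)=I$, and the spectral equation becomes $\lambda U\equiv Uw$.
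3. No eigenvectors are used, so nothing singular happens when nodes collide.

Recovering a right divisor from root vectors is classical for matrix polynomials [15]. For smooth functions, the closest results we know are Dencker's local matrix preparation theorem [16] and the division by hyperbolic polynomials of Chaumat and Chollet [17]. Neither is needed below.

## 3. First order quasilinear PDEs

### 3.1 Motion of the nodes

Let $F$ be admissible, with eigenvalues $e_1\le\dots\le e_Q$, and let $J$ be the smallest closed interval containing all their values. We use the following result.

**Bronshtein's theorem** ([13]; [14, Theorem 2.2]). *If a monic polynomial of degree $Q$ has only real roots and its coefficients are $C^{Q-1,1}$ on an open subset of $\mathbb R^N$, then every continuous root is locally Lipschitz. Its Lipschitz constant on a ball is bounded in terms of the $C^{Q-1,1}$ norms of the coefficients on a larger ball.*

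Thus the $e_k$ are globally Lipschitz, with constants controlled by $\|F\|_{C^Q_b}$. Define
$$
a_k=\rho'(e_k)\cdot\nabla e_k,\qquad \frac1{t_b}=\max_k\ \operatorname*{ess\,sup}\ \max(-a_k,0),\qquad t_b\in(0,\infty],
$$
$$
h_k(\lambda;x,t)=\lambda-e_k(x-t\rho(\lambda)),\qquad\lambda\in\mathbb R .
$$
Then
$$
\det M=e^{t\rho^{(0)}(\lambda)\operatorname{tr}T}\prod_kh_k. \tag{7}
$$
Each $h_k$ is negative to the left of $J$ and positive to its right, so it has a zero. Below, $t_0>0$ is a small number depending only on the equation and on a bound for $\|F\|_{C^Q_b}$.

**Lemma 2.** *On each strip $-2t_0\le t\le t'<t_b$, the function $h_k$ has exactly one zero $\lambda_k(x,t)$. It is Lipschitz, and*
$$
c|\lambda-\lambda_k|\le|h_k|\le C|\lambda-\lambda_k| \tag{8}
$$
*uniformly on the strip for bounded $\lambda$. Wherever $\lambda_k$ is differentiable,*
$$
\partial_t\lambda_k+\rho(\lambda_k)\cdot\nabla\lambda_k=0. \tag{9}
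$$
*If $t>t_b$, then $h_k(\cdot;x,t)$ has more than one zero for some $k$ and $x$.*

**Proof.** On the strip, $1+ta_k\ge2c>0$ almost everywhere. Hence there is $\varepsilon>0$ such that, for almost every $y$,
$$
1+t\rho'(\lambda)\cdot\nabla e_k(y)\ge c\qquad\text{whenever }|\lambda-e_k(y)|<2\varepsilon .
$$
For fixed $\lambda$ this is an affine inequality in $\nabla e_k$ with constant coefficients, so it survives local mollification of $e_k$. Passing to the limit, the difference quotients of $h_k$ in $\lambda$ are at least $c$ near every point where $|h_k|\le\varepsilon$.

It follows that the zero is unique and that $|h_k|\ge\min(c|\lambda-\lambda_k|,\varepsilon)$. Since $h_k$ is Lipschitz in all variables, we obtain (8) and the Lipschitz bound for $\lambda_k$. By uniqueness, $\lambda_k$ is constant on the line through $(x,t)$ with direction $(\rho(\lambda_k),1)$. This gives (9).

If $t>t_b$, some $e_k$ is differentiable at a point $y$ where $1+ta_k(y)<0$. For $x=y+t\rho(e_k(y))$, the function $h_k$ has a negative derivative at its zero $e_k(y)$. So it has at least three zeros. $\square$

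From now on the nodes are these $\lambda_k(x,t)$. By (7) and (8), the matrix (2) satisfies the hypothesis of Lemma 1. By (3), the $A_n(x,t)$ are Lipschitz on each strip.

### 3.2 Derivation of the PDE (1)

Introduce the operators
$$
L=\partial_t+\rho(\lambda)\cdot\nabla,\qquad \mathcal Lf=f_t+\sum_jf_{x_j}\rho^{(j)}(w).
$$
The matrix (2) satisfies $LM=Mb$ with $b=T\rho^{(0)}(\lambda)$. In the next lemma $b$ may be any smooth matrix function of $(\lambda,x,t)$.

**Lemma 3.** *Let $M\in C^Q$ satisfy $LM=Mb$ and the hypothesis of Lemma 1, with Lipschitz nodes obeying (9) and with $\det\Gamma\neq0$. Then for every smooth $g(\lambda;x,t)$ the field $\langle g\rangle$ is locally Lipschitz, and almost everywhere*
$$
\mathcal L\langle g\rangle=\langle Lg-gb\rangle+\langle g\rangle\langle b\rangle. \tag{10}
$$

**Proof.** By (6), $\langle g\rangle=\sum_{n<Q}\ell(g\lambda^nY)A_n^*\Gamma^{-1}$. So $\langle g\rangle$ is locally Lipschitz, and differentiable wherever all nodes are. At such a point, (9) gives
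$$
L\lambda_k=(\lambda-\lambda_k)\gamma_k(\lambda),\qquad\gamma_k=\rho[\lambda,\lambda_k]\cdot\nabla\lambda_k .
$$
For $G\in C^Q$, the derivative of $\ell(G)$ with respect to the node $\lambda_k$ is $G[\lambda_1,\dots,\lambda_Q,\lambda_k]$. Therefore
$$
\partial_t\ell(G)+\sum_j\partial_{x_j}\ell(\rho^{(j)}G)=\ell(LG)+\sum_k\big((L\lambda_k)G\big)[\lambda_1,\dots,\lambda_Q,\lambda_k]=\ell\Big(LG+\sum_k\gamma_kG\Big).
$$
From $LM=Mb$ we get $LY=(\operatorname{tr}b-b)Y$. Take $G=g\lambda^nY$, put $\gamma=\operatorname{tr}b+\sum\gamma_k$, and use (6):
$$
\partial_t\big(\langle g\rangle A_n\big)+\sum_j\partial_{x_j}\big(\langle g\rangle\rho^{(j)}(w)A_n\big)=\big(\langle Lg-gb\rangle+\langle g\rangle\gamma(w)\big)A_n .
$$
Subtract the same identity for $g=I$, multiplied on the left by $\langle g\rangle$. The result is (10) multiplied on the right by $A_n$. Since $\Gamma$ is invertible, (10) follows. $\square$

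For $g=\lambda I$, eq. (10) reads $\mathcal Lw=[w,\langle b\rangle]$. With $b=T\rho^{(0)}(\lambda)$, this is the PDE (1).

## 4. The solution of the Cauchy problem

With $A_n$ and $\Gamma$ built from (2) and the nodes of Lemma 2, define
$$
t_*=\inf\Big(\{t_b\}\cup\{t\in[0,t_b):\ \det\Gamma(x,t)=0\text{ for some }x\}\Big).
$$

**Proposition 1.** *Let $F$ be admissible.*

*(i) We have $t_*>t_0$, and (5) defines a $C^1$ solution of (1) on $\mathbb R^N\times[0,t_*)$, with real eigenvalues $\lambda_k$. For $t\le t_0$ it is simply $w=A_1A_0^{-1}$.*

*(ii) If (1) has a $C^1$ solution on $\mathbb R^N\times[0,t')$, then $t'\le t_*$ and this solution is (5). No assumption on its spectrum or growth is needed.*

*(iii) If $t_*<t_b$, then $\sup_x|w(x,t)|\to\infty$ as $t\uparrow t_*$. If $t_*=t_b<\infty$, the eigenvalues undergo a gradient catastrophe:*
$$
\min_k\ \operatorname*{ess\,inf}_x\ \rho'(\lambda_k)\cdot\nabla\lambda_k=-\frac1{t_b-t}.
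$$

To describe the regularity, let $\kappa\in[1,Q]$ be such that
$$
|(\lambda+i\varepsilon-F(y))^{-1}|\le C\varepsilon^{-\kappa},\qquad\lambda\in\mathbb R,\quad y\in\mathbb R^N,\quad0<\varepsilon\le1. \tag{11}
$$
By the Schur triangular form, $\kappa=Q$ is always allowed. For Hermitian or uniformly diagonalizable data one can take $\kappa=1$.

**Proposition 2.** *Let $F\in C^r_b$ be admissible and satisfy (11), and suppose that $s=r+1-\kappa$ is not an integer.*

*(i) The function (5) is locally $C^s$ on $\mathbb R^N\times[0,t_*)$. In particular, it is $C^\infty$ if $F\in C_b^\infty$.*

*(ii) Its $C^s_b$ norm on $\mathbb R^N\times[0,t_0]$ is bounded in terms of $\|F\|_{C^r_b}$ and the constant in (11). On sets of admissible data where these are bounded, the map $F\mapsto w$ is Hölder continuous into $C_b^{s'}$ for every $s'<s$.*

*(iii) For every $Q$, $\kappa$ and $r$, the exponent $s$ cannot be increased, already for $w_t+w_xw=0$.*

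**Remarks.**

**1.** The solution is smooth even when its eigenvalues are not, and when its eigenvectors cannot be chosen continuously.

**2.** The first alternative in Proposition 1(iii) has no scalar analogue. For example,
$$
w=\frac1{\cos t}\begin{pmatrix}\cos x&\sin x+\sin t\\ \sin x-\sin t&-\cos x\end{pmatrix}
$$
solves $w_t+w_xw=0$. Its datum is symmetric and its eigenvalues are $\pm1$, so $t_b=\infty$. Nevertheless $t_*=\pi/2$.

**3.** The hypothesis of real spectrum cannot be dropped. Suppose that $F$ is smooth and that $F(x_0)$ has an eigenvalue $e$ with $\operatorname{Im}\rho(e)\ne0$. Then there are arbitrarily small $C_c^\infty$ perturbations of $F$ for which (1) has no $C^1$ solution near $(x_0,0)$.

Indeed, a first perturbation makes $e$ simple. A simple eigenvalue of a $C^1$ solution is $C^1$ and solves (9), as one sees by multiplying (1) by its left and right eigenvectors. By [18, Theorem 2.1], the analytic wave front set of its initial value then cannot contain $(x_0,\xi)$, where $\xi=\operatorname{Im}\rho(e)$. Choose $\varphi\in C_c^\infty$ whose analytic wave front set contains this point. Then $F+\varepsilon\varphi I$ admits a solution for at most one small $\varepsilon$.

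### 4.1 Proof of Proposition 1

**Existence.** At $t=0$ we have $Y=\operatorname{adj}(\lambda-F)$. Hence $A_0=I$, and Lemma 1(c) holds with $w=F$. Since $A_0$ is Lipschitz, we may choose $t_0$ so that $|A_0-I|\le1/2$ for $|t|\le2t_0$. There $\Gamma\ge I/4$ and $w=A_1A_0^{-1}$.

By Lemma 3, the function (5) solves (1) almost everywhere for $t<t_*$. It is $C^1$ by Proposition 2(i), applied with $\kappa=Q$ and, if necessary, a slightly smaller $r$. (The proof of that statement does not use the PDE.) So (1) holds everywhere.

**Uniqueness and maximality.** Let $w$ be any $C^1$ solution for $0\le t<t'$. For real $\lambda$ put $W=\lambda-w$, and write
$$
\rho^{(j)}(\lambda)-\rho^{(j)}(w)=\Delta_jW,
$$
where $\Delta_j$ is entire in $\lambda$ and $w$. Since $[w,T\rho^{(0)}(w)]=[w,T]\rho^{(0)}(w)$ and $[w,T]=[T,W]$, eq. (1) gives
$$
LW=KW+WT\rho^{(0)}(\lambda),\qquad K=[w,T]\Delta_0-T\rho^{(0)}(\lambda)-\sum_{j=1}^Nw_{x_j}\Delta_j .
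$$
The vector field $L$ is real. So this is a linear ODE with continuous coefficients on the segment from $(x-t\rho(\lambda),0)$ to $(x,t)$. Integrating it, we get
$$
\lambda-w(x,t)=\Phi(\lambda;x,t)\,M(\lambda;x,t), \tag{12}
$$
with $\Phi$ continuous and invertible.

Take determinants and use (7). If $m$ of the Lipschitz functions $h_k$ vanish at $\mu$, then the polynomial $\det(\lambda-w)$ vanishes there to order at least $m$. Hence there are at most $Q$ pairs $(k,\mu)$ with $h_k(\mu)=0$, and each $h_k$ has exactly one zero. By Lemma 2, $t'\le t_b$.

For $t<t'$, eq. (12) now gives $(\lambda-w)Y=\Phi\det M=O(|P|)$, which is condition (c) of Lemma 1. Thus $\det\Gamma\ne0$ and $w$ is given by (5). This proves (ii).

**Breakdown.** Let $t_*<t_b$, and choose $(x_i,t_i)$ with $t_i\to t_*$ and $\det\Gamma(x_i,t_i)=0$. Suppose that $\sup_x|w(x,t_i')|$ stays bounded for some sequence $t_i'\uparrow t_*$. Since $r>Q$, we can pass to a subsequence along which $M(\cdot;x_i,t_*)$ converges locally in $C^Q$, and its nodes and the matrices $w(x_i,t_i')$ converge too.

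By (8), the limit satisfies the hypothesis of Lemma 1. Since the $A_n$ are uniformly Lipschitz, it satisfies (c) but not (a). This is a contradiction.

Finally, for $t<t_b$ the map $y\mapsto y+t\rho(e_k(y))$ is bi-Lipschitz, with inverse $x\mapsto x-t\rho(\lambda_k)$. Differentiating $\lambda_k(y+t\rho(e_k(y)),t)=e_k(y)$ gives
$$
\rho'(\lambda_k)\cdot\nabla\lambda_k=\frac{a_k}{1+ta_k}
$$
almost everywhere. This proves (iii). $\square$

### 4.2 Proof of Proposition 2

Formula (5) cannot be differentiated repeatedly, because the nodes are only Lipschitz. We approximate it by holomorphic functions instead, using the smoothing method of Jackson, Moser and Zehnder (see [19]). We use several times the equivalence of norms on polynomials of bounded degree: a bound on a real cube of side $\delta$ gives the same bound, up to a constant, on a complex polydisc of radius $O(\delta)$ around it.

#### 4.2.1 Holomorphic approximation

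Write $z=(x,t)$. Fix a closed ball $B$ in the region $-2t_0<t<t_*$, and cut $M$ off outside a neighbourhood of $J\times B$. Let $M_\delta$ be the convolution of $M$ with $\delta^{-N-2}\phi(\cdot/\delta)$, where the Fourier transform of $\phi$ is in $C_c^\infty$ and equals $1$ near the origin.

The function $M_\delta$ is entire, and the convolution reproduces polynomials. Let $\mathcal T$ be the Taylor polynomial of $M$ of order $\lfloor r\rfloor$ at a real point. At complex distance $O(\delta)$ from that point, Taylor's formula then gives
$$
|\partial^\alpha(M_\delta-\mathcal T)|\le C\delta^{r-|\alpha|}. \tag{13}
$$
The same holds for $M^\theta=(1-\theta)M_\delta+\theta M_{\delta/2}$, $0\le\theta\le1$. In particular, $\partial_\theta M^\theta=O(\delta^r)$. All estimates below are uniform in $\theta$ and in $z_0\in B$, as $\delta\to0$.

#### 4.2.2 The perturbed nodes

Let $\mu$ be a node at $z_0$, and put
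$$
\Pi=\prod_k\big(|\mu-\lambda_k(z_0)|+\delta\big)\ge\delta^Q .
$$
For real $\lambda,z$ with $|\lambda-\mu|\le\delta$ and $|z-z_0|\le\delta$, we claim that
$$
|\det M|\le C\Pi,\qquad|\operatorname{adj}M|\le C\delta^{-\kappa}\Pi,\qquad\det M(\lambda,z_0)=q(\mu,z_0)P(\lambda,z_0)+o(\Pi). \tag{14}
$$
The first estimate follows from (7), (8) and the Lipschitz continuity of the nodes. The third follows from the uniform continuity of $q=\widehat{\det M}$. For the second, (11) gives
$$
|\operatorname{adj}(\nu-F(y))|\le C\delta^{-\kappa}\prod_k\big(|\lambda-e_k(y)|+\delta\big)\qquad\text{for }\nu\in[\lambda-\delta,\lambda+\delta]+i\delta .
$$
The adjugate is a polynomial in $\nu$, so the bound also holds at $\nu=\lambda$. Now set $y=x-t\rho(\lambda)$ and use (8).

Replace $M$ in (14) by its Taylor polynomial at $(\mu,z_0)$, extend the estimates to complex points, and then replace the polynomial by $M^\theta$. Each replacement costs $O(\delta^r)=o(\Pi)$. Thus $M^\theta$ satisfies (14) for complex $|\lambda-\mu|\le2Q\delta$ and $|z-z_0|\le\delta$. For $|z-z_0|\le\eta\delta$ with $\eta\le1/2$, Cauchy's inequality gives
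$$
|\det M^\theta(\lambda,z)-q(\mu,z_0)P(\lambda,z_0)|\le(C\eta+o(1))\,\Pi. \tag{15}
$$

Let $V_a$ be the union of the open discs of radius $a\delta$ centred at the $\lambda_k(z_0)$. The component of $V_1$ containing $\mu$ lies in $|\lambda-\mu|\le2Q\delta$. On its closure, outside $V_{1/4}$, we have $|P(\lambda,z_0)|\ge c\Pi$. Also $|q(\mu,z_0)|\ge c$, by (8).

Fix $\eta$ small and then take $\delta$ small. By (15) and Rouché's theorem, $\det M^\theta(\cdot,z)$ has as many zeros as $P(\cdot,z_0)$ in each component of $V_1$, and they all lie in $V_{1/4}$. On the boundary of the component,
$$
|\det M^\theta|\ge c\Pi,\qquad|(M^\theta)^{-1}|\le C\delta^{-\kappa}. \tag{16}
$$

Take these $Q$ zeros as nodes for $M^\theta$. They do not depend on the choice of $z_0$ for given $z$, because changing $z_0$ moves the discs by only $O(\eta\delta)$. They can be matched with the $\lambda_k(z_0)$ within distance $O(\delta)$. By (3) and (13), the corresponding matrices (4) are therefore $A_n(z_0)+o(1)$. So Lemma 1 produces a matrix
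$$
w^\theta(z)=w(z_0)+o(1).
$$

Let $P^\theta$ be the polynomial of the new nodes. Its coefficients are holomorphic in $(z,\theta)$, and so are the matrices
$$
A_n^\theta=\frac1{2\pi i}\oint_{\partial V_1}\frac{\lambda^n\operatorname{adj}M^\theta}{P^\theta}\,d\lambda .
$$
Hence $w^\theta$ is holomorphic, being the unique solution of the full rank linear system $w^\theta A_n^\theta=A_{n+1}^\theta$.

Denote $w^0$ by $w_\delta$. Then $w_\delta\to w$ on $B$. Within distance $\eta\delta/2$ of $B$ we have $w^1=w_{\delta/2}$, since both use the same matrix and the same zeros.

#### 4.2.3 The regularity estimate

Put $g=(\lambda-w^\theta)\operatorname{adj}M^\theta$, so that $g\equiv0$, and put $q^\theta=\det M^\theta/P^\theta$. Then
$$
\Phi=(\lambda-w^\theta)(M^\theta)^{-1}=\hat g/q^\theta,\qquad\det\Phi=1/q^\theta .
$$
So $\Phi$ is holomorphic and invertible on $\overline{V_1}$. By (3) and (13), $\hat g$ and $q^\theta$ are bounded. By (16) and $|P^\theta|\le C\Pi$, we have $|q^\theta|\ge c$ on $\partial V_1$. Hence $\Phi$ and $\Phi^{-1}$ are bounded on $\partial V_1$.

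Differentiate $\lambda-w^\theta=\Phi M^\theta$ in $\theta$, multiply on the right by $(\lambda-w^\theta)^{-1}$, and integrate over $\partial V_1$. The holomorphic term $(\partial_\theta\Phi)\Phi^{-1}$ drops out, leaving
$$
\partial_\theta w^\theta=-\frac1{2\pi i}\oint_{\partial V_1}\Phi\,(\partial_\theta M^\theta)\,(M^\theta)^{-1}\Phi^{-1}\,d\lambda=O(\delta\cdot\delta^r\cdot\delta^{-\kappa})=O(\delta^s).
$$
By Cauchy's inequalities, $|\partial^\alpha(w_\delta-w_{\delta/2})|\le C\delta^{s-|\alpha|}$ on $B$.

Now sum over dyadic $\delta$. The series for $w$ converges together with its derivatives of order up to $\lfloor s\rfloor$. With $\sigma=s-\lfloor s\rfloor\in(0,1)$, the increment of a highest derivative over a distance $d$ is at most
$$
C\sum_\delta\min(\delta^\sigma,\,d\,\delta^{\sigma-1})\le C'd^\sigma .
$$
This proves (i).

For $|t|\le2t_0$ we have $\Gamma\ge I/4$, so all constants are uniform over balls of a fixed radius. This gives the bound in (ii). For two data $F,\tilde F$, the classical perturbation bound for roots gives $|e_k-\tilde e_k|\le C\|F-\tilde F\|_\infty^{1/Q}$. By (8), the nodes obey the same bound. Then (3) and (5) give
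$$
\|w-\tilde w\|_\infty\le C\|F-\tilde F\|_{C^Q_b}^{1/Q},
$$
and interpolation with the $C^s_b$ bound completes (ii).

#### 4.2.4 Optimality

Consider $w_t+w_xw=0$ with datum $D+f(x)I$, where $D$ is constant with real spectrum and $f$ is real. Let $u$ be the scalar solution with datum $f$. For each real $\nu$, the function $\nu+u(x-t\nu,t)$ is also a scalar solution. Substituting $D$ for $\nu$, we get
$$
w=D+u(x-tD,t). \tag{17}
$$
Let $E$ be the nilpotent Jordan block of size $Q$.

If $\kappa=Q$, take $D=E$. Up to an additive constant,
$$
w_{1Q}=\frac{(-t)^{Q-1}}{(Q-1)!}\,\partial_x^{Q-1}u .
$$
The scalar flow is reversible, so $u(\cdot,t)$ is exactly as smooth as $f$. Thus $Q-1$ derivatives are lost.

If $\kappa<Q$, put
$$
\delta_n=2^{-n},\qquad\beta_n=\delta_n^{(Q-\kappa)/(Q-1)},\qquad D_n=\delta_n\operatorname{diag}(0,1,\dots,Q-1)+\beta_nE,\qquad f_n=\frac{\delta_n^r}{n}\sin\frac x{\delta_n}.
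$$
Choose cutoffs $0\le\chi_n\le1$ with disjoint supports, equal to $1$ on intervals of length comparable to $n^{-2}$ around $1/n$, with derivatives bounded by powers of $n$. Then $F=\sum\chi_n(D_n+f_nI)$ is in $C^r_b$ and has real spectrum. The entries of its resolvent are bounded by
$$
C\varepsilon^{-1}\Big(\frac{\beta_n}{\varepsilon+\delta_n}\Big)^j\le C\varepsilon^{-\kappa},\qquad0\le j\le Q-1,
$$
so (11) holds.

For large $n$, on the middle half of the $n$-th interval the nodes are $O(\delta_n)$. So the solution there is (17) with $D_n$ and $f_n$, and $u=f_n+O(\delta_n^{2r-1})$. The corner entry of a function of $D_n$ is $\beta_n^{Q-1}$ times its divided difference at the diagonal entries. Up to an additive constant, this gives
$$
w_{1Q}=\frac{\delta_n^s}{n\,(Q-1)!}\Big(\operatorname{Im}\big[e^{ix/\delta_n}(e^{-it}-1)^{Q-1}\big]+o(1)\Big).
$$
For small $t>0$, finite differences of any fixed order with step $\pi\delta_n$ thus reach the size $c\,\delta_n^s/n$. So $w(\cdot,t)$ is not $C^{s'}$ near $0$ for any $s'>s$. $\square$

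### 4.3 Hermitian data and global solutions

**Proposition 3.** *Let $F$ be admissible and Hermitian, let $T^*=-T$, and let $\rho^{(0)}$ be real on $\mathbb R$. Suppose that, for some $\beta\ge0$,*
$$
\rho'(\lambda)\cdot\nabla F(y)+(\rho^{(0)})'(\lambda)\,[T,F(y)]\ge-\beta I,\qquad\lambda\in J,\quad y\in\mathbb R^N .
$$
*Then $t_*\ge1/\beta$. In particular, the solution is global if $\beta=0$.*

**Remark.** The bound is attained for $w_t+w_xw=0$ with $F=f(x)I$. The case $\beta=0$ includes $T=0$ with all $\rho^{(j)}$ nondecreasing and all $F_{x_j}\ge0$. The values of $F$ need not commute, and $w$ need not stay Hermitian. The independence argument below comes from the theory of overdamped systems and increasing operator functions [20, 21].

**Proof.** For $0\le t<1/\beta$, the matrix $\tilde M=e^{-tT\rho^{(0)}}M$ is Hermitian, and $\partial_\lambda\tilde M\ge(1-t\beta)I>0$ on $J$. Its eigenvalues $h_k$ are thus strictly increasing on $J$. By Lemma 2, $t_b\ge1/\beta$.

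Let $\mu_1<\dots<\mu_p$ be the distinct nodes. The dimensions of the spaces $\ker M(\mu_i)$ add up to $Q$. If $\xi_i\in\ker M(\mu_i)$, then $\xi_iP/(\lambda-\mu_i)$ belongs to $\mathcal K$, and $\ell$ maps it to $\xi_i$. By Lemma 1, it remains to show that these kernels are independent.

Put $\zeta_i=\xi_1+\dots+\xi_i$ and $d_i=\zeta_i^*\tilde M(\mu_i)\zeta_i$. Then $d_1=0$ and
$$
d_{i+1}=\zeta_i^*\tilde M(\mu_{i+1})\zeta_i\ge d_i+(1-t\beta)(\mu_{i+1}-\mu_i)|\zeta_i|^2 .
$$
If $\zeta_p=0$, then $d_p=0$. Hence all $\zeta_i$, and all $\xi_i$, vanish. $\square$

## 5. Second order quasilinear PDEs

For $m=1,2$, let $\rho_m=(\rho^{(m1)},\dots,\rho^{(mN)})$ satisfy the same assumptions as $\rho$, and put $\mathcal L_mf=f_{t_m}+\sum_jf_{x_j}\rho^{(mj)}(w)$. The system derived in Sec. 5.1 of [1], with $\rho^{(m0)}=1$ and together with its constraint, can be written as
$$
\mathcal L_1w=[w,v],\qquad\mathcal L_2w=[w,Sv_2],\qquad\mathcal L_2v-S\mathcal L_1v_2=[v,Sv_2], \tag{18}
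$$
where $v_2=v^2-\mathcal L_1v$ and $S$ is a constant diagonal matrix. We prescribe the same data as in [1].

**Proposition 4.** *Let the diagonal entries of $S$ have negative real parts. Let $F\in C_b^\infty(\mathbb R^N)$ have real spectrum, and let $v^0\in C_b^\infty(\mathbb R^{N+1})$ be arbitrary. Then, for some $\tau>0$, the system (18) has a smooth solution for $x\in\mathbb R^N$, $|t_1|<\tau$, $0\le t_2<\tau$, with*
$$
w|_{t_1=t_2=0}=F,\qquad v|_{t_2=0}=v^0 .
$$

**Proof.** Put $L_m=\partial_{t_m}+\rho_m(\lambda)\cdot\nabla$ and $y=x-t_1\rho_1(\lambda)-t_2\rho_2(\lambda)$. In the variables $(\lambda,y,t_1,t_2)$ we have $L_m=\partial_{t_m}$. Define a matrix $H$ by
$$
H|_{t_1=t_2=0}=I,\qquad L_1H=-v^0H\ \text{ at }t_2=0,\qquad L_2H=-SL_1^2H\ \text{ for }t_2\ge0 .
$$
The first equation is a linear ODE. Its solution grows at most exponentially in $t_1$, together with each of its derivatives. The second is a heat equation for each row, which we solve by Gaussian convolution. Thus $H$ is smooth up to $t_2=0$, and invertible for small times and $\lambda$ near $J$, uniformly in $x$. Extend it smoothly to $t_2<0$ and set
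$$
M=(\lambda-F(y))H^{-1}.
$$

For small times, the functions $\lambda-e_k(y)$ have difference quotients at least $1/2$ near $J$. Their zeros are therefore Lipschitz and satisfy (8), as well as (9) for each of the two times. Also $A_0$ is close to $I$. Define $w$ by (5). Secs. 4.2.1–4.2.3 apply with $z=(x,t_1,t_2)$ and $\kappa=Q$, for which the second estimate in (14) is trivial. So $w$ is smooth.

For smooth $g$, the field $\langle g\rangle$ is smooth too. Indeed, for $f\in C_c^\infty$ the matrix $f(w)$ is the integral of $e^{i\xi w}$ against a Schwartz function of $\xi$. Since $w$ has real spectrum, $e^{i\xi w}$ grows polynomially in $\xi$, and by Duhamel's formula so do its derivatives.

Put $g_n=((-L_1)^nH)H^{-1}$, $S_1=I$ and $S_2=S$. For $t_2\ge0$,
$$
L_mM=Mb_m,\qquad b_m=S_mg_m,\qquad L_mg_n-g_nb_m=-S_mg_{n+m}.
$$
Apply Lemma 3 to each time, with $v_n=\langle g_n\rangle$:
$$
\mathcal L_mw=[w,S_mv_m],\qquad\mathcal L_mv_n=v_nS_mv_m-S_mv_{n+m}.
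$$
Let $v=v_1$. The case $(m,n)=(1,1)$ gives $v_2=v^2-\mathcal L_1v$. Eliminating $v_3$ between the cases $(1,2)$ and $(2,1)$ gives the last equation in (18). At $t_2=0$, the matrix $g_1=v^0$ does not depend on $\lambda$, so $v=v^0$. At $t_1=t_2=0$ we have $w=F$, as before. $\square$

## 6. Conclusions

Working modulo the characteristic polynomial turns the dressing method of [1] into a solution of the Cauchy problem for (1). It covers all admissible data, with any Jordan structure, and gives the exact lifespan and the optimal loss of derivatives.

We have not treated continuation beyond $t_*$, or the additional source term considered in [2]. For the second order system we have proved existence only. A uniqueness statement there would require boundary conditions in $t_1$.

## References

[1] A. I. Zenchuk and P. M. Santini, arXiv:nlin/0701031.

[2] P. M. Santini and A. I. Zenchuk, arXiv:nlin/0612036.

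[3] A. I. Zenchuk, arXiv:0708.2050.

[4] A. I. Zenchuk and P. M. Santini, arXiv:0801.3945.

[5] O. Chvartatskyi, F. Müller-Hoissen and N. Stoilov, arXiv:1409.1154.

[6] L. Xue and E. V. Ferapontov, arXiv:2001.03601.

[7] A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, arXiv:2304.10626.

[8] P. Lorenzoni, S. Perletti and K. van Gemst, arXiv:2410.20925.

[9] M. D. Bronshtein, Trudy Moskov. Mat. Obshch. **41** (1980) 83.

[10] K. Kajitani, Hokkaido Math. J. **12** (1983) 434.

[11] C. Garetto, C. Jäh and M. Ruzhansky, arXiv:1801.03573.

[12] N. Lerner, T. T. Nguyen and B. Texier, arXiv:1504.04477.

[13] M. D. Bronshtein, Sibirsk. Mat. Zh. **20** (1979) 493.

[14] A. Parusiński and A. Rainer, *A new proof of Bronshtein's theorem*, arXiv:1309.2150.

[15] I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials*, Academic Press (1982).

[16] N. Dencker, Ann. Inst. Fourier **43** (1993) 865.

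[17] J. Chaumat and A.-M. Chollet, Canad. J. Math. **56** (2004) 1121.

[18] G. Métivier, *Remarks on the well-posedness of the nonlinear Cauchy problem*, arXiv:math/0611441.

[19] D. A. Salamon, Math. Phys. Electron. J. **10** (2004), paper 3.

[20] E. H. Rogers, Arch. Rational Mech. Anal. **16** (1964) 89.

[21] A. Markus and V. Matsaev, Integral Equations Operator Theory **14** (1991) 716; **16** (1993) 539.
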